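\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts,amssymb,a4}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Uniqueness for nonlinear magnetic Schr\"odinger equations]{A short proof of uniqueness for nonlinear magnetic Schr\"odinger equations on conformally transversally anisotropic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krupchyk and Uhlmann that the Dirichlet-to-Neumann map determines nonlinear magnetic and electric potentials on any conformally transversally anisotropic manifold. The product of two harmonic functions can be made to concentrate on a surface, and by unique continuation a third harmonic function acts as an arbitrary test function on that surface. No boundary determination or stationary phase is needed.
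\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,g)$ be a compact Riemannian manifold with boundary, everything being smooth, and let $n=\dim M\ge 3$. We write $\langle\cdot,\cdot\rangle_g$ for the complex bilinear pairing of $1$-forms, $d^*$ for the formal adjoint of $d$, and $\Harm$ for the space of complex valued harmonic functions in $C^\infty(M)$. Fix $0<\alpha<1$. We consider potentials $A(x,z)$ and $V(x,z)$ such that
\begin{itemize}
\item[($A$)] $z\mapsto A(\cdot,z)$ is entire with values in $C^{1,\alpha}(M,T^*M)$, and $A(\cdot,0)=\p_zA(\cdot,0)=0$,
\item[($V$)] $z\mapsto V(\cdot,z)$ is entire with values in $C^{\alpha}(M)$, and $V(\cdot,0)=\p_zV(\cdot,0)=0$.
\end{itemize}
Thus, with complex valued coefficients,
\begin{equation}\label{eq_series}
A(x,z)=\sum_{k\ge 2}A_k(x)\frac{z^k}{k!},\qquad V(x,z)=\sum_{k\ge 2}V_k(x)\frac{z^k}{k!}.
\end{equation}
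The nonlinear magnetic Schr\"odinger operator is $L_{A,V}u=-\Delta_gu+F(u)$, where
\begin{equation}\label{eq_F}
F(u)=id^*(A(\cdot,u)u)-i\langle A(\cdot,u),du\rangle_g+\langle A(\cdot,u),A(\cdot,u)\rangle_g\,u+V(\cdot,u).
\end{equation}
For small $f\in C^{2,\alpha}(\p M)$, the problem
\begin{equation}\label{eq_Dir}
L_{A,V}u=0\quad\text{in } M,\qquad u|_{\p M}=f,
\end{equation}
has a unique small solution $u_f\in C^{2,\alpha}(M)$, see Appendix \ref{app_wp}. The inverse problem is to recover $A$ and $V$ from the Dirichlet--to--Neumann map $\Lambda_{A,V}f=\p_\nu u_f|_{\p M}$, where $\nu$ is the outer unit normal. We study it in the geometric setting of \cite{DKSU}, \cite{DKLS}.

\begin{defn}
We call $(M,g)$ conformally transversally anisotropic if $M\subset\subset\R\times M_0$ and $g=c(e\oplus g_0)$. Here $(M_0,g_0)$ is a smooth compact connected Riemannian manifold of dimension $n-1$ with nonempty smooth boundary, $e$ is the Euclidean metric on $\R$, and $0<c\in C^\infty(M)$.
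\end{defn}

For the linear Schr\"odinger equation on such manifolds, the method of \cite{DKSU}, \cite{DKLS} requires the geodesic ray transform on $M_0$ to be injective. Feizmohammadi and Oksanen \cite{FO}, and Lassas, Liimatainen, Lin, and Salo \cite{LLLS}, removed this condition for semilinear equations whose nonlinearity is at least cubic. They used the higher order linearization of \cite{KLU} and products of four Gaussian beams. Quadratic nonlinearities were treated in \cite{FLL}, by linearizing up to order four, when each point of $M_0$ lies on a non-tangential geodesic without self-intersections. The magnetic case is due to Krupchyk and Uhlmann \cite[Theorem 1.3]{KU}. Our aim is to give a short proof of their theorem, in the following form.

\begin{thm}\label{thm_main}
Assume that $(M,g)$ is conformally transversally anisotropic, $n\ge 3$, and that the pairs $(A^{(j)},V^{(j)})$, $j=1,2$, satisfy $(A)$ and $(V)$. If $\Lambda_{A^{(1)},V^{(1)}}f=\Lambda_{A^{(2)},V^{(2)}}f$ for all small $f\in C^{2,\alpha}(\p M)$, then the two pairs coincide on $M\times\C$.
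\end{thm}

\begin{rem}
In \cite{KU} the potentials take values in $C^{1,1}$, and $\p_z^2V(\cdot,0)=0$ is also assumed. Theorem \ref{thm_main} therefore contains that result.
\end{rem}

Both potentials are recovered from a single scalar density result.

\begin{prop}\label{prop_density}
Assume that $(M,g)$ is conformally transversally anisotropic, $n\ge3$. If $q\in C(M)$ satisfies
\begin{equation}\label{eq_three}
\int_M q\,u_1u_2u_3\,dV_g=0,\qquad u_1,u_2,u_3\in\Harm,
\end{equation}
then $q=0$.
\end{prop}

The idea is to leave one of the three functions unspecified. As in \cite{DKLS}, we let $u_1u_2$ converge to a measure $\mu$ carried by $\R\times\gamma$, where $\gamma$ is a transversal geodesic segment. Then $q\mu$ annihilates all harmonic functions, so its Green potential vanishes outside $M$. Unique continuation along the Euclidean direction shows that the potential vanishes off $\R\times\gamma$, hence almost everywhere. Thus $q\mu=0$. This gives the values of $q$ on the surface, and not only its integral.

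We therefore need one geodesic, the leading term of one Gaussian beam, and $L^2$ bounds for the remainders. The proof in \cite{KU} uses first order boundary determination, high order beams along two geodesics, stationary and non-stationary phase, a separation of the contributions of the intersection points, and the density of fourfold products from \cite{LLLS}. None of these enters here.

\begin{rem}
Building on the solution of the smooth anisotropic Calder\'on problem in \cite{OpenAI}, C\^arstea, Feizmohammadi, Krupchyk, and Uhlmann have recently proved that products of two harmonic functions span a dense subspace of $L^2$ on every smooth compact connected manifold with nonempty boundary \cite[Theorem 1.5]{CFKU}. This implies Proposition \ref{prop_density}, but it rests on a much longer argument, in which mixed Green kernels are continued and estimated near the diagonal. We make no use of it. Our contribution is the short proof, which we have not seen elsewhere.
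\end{rem}

Apart from basic Riemannian geometry, functional analysis, and Poincar\'e's recurrence theorem, we rely on two classical facts.
\begin{itemize}
\item[(E)] On a smooth compact manifold each of whose components has nonempty boundary, the Dirichlet Laplacian has a bounded inverse $C^\alpha\to C^{2,\alpha}$ and $L^p\to W^{2,p}$, $1<p<\infty$, see \cite[Chapters 6 and 9]{GT}. A distribution whose Laplacian is smooth is smooth in the interior.
\item[(UC)] A harmonic function on a smooth connected Riemannian manifold which vanishes on a nonempty open set vanishes identically \cite{Aronszajn}.
\end{itemize}

Section \ref{sec_beams} constructs the concentrating harmonic functions. Proposition \ref{prop_density} is proved in Section \ref{sec_density}, and Theorem \ref{thm_main} in Section \ref{sec_main}. Appendix \ref{app_wp} treats the direct problem, and Appendix \ref{app_geod} supplies the geodesic.

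\section{A Gaussian beam and the associated harmonic functions}\label{sec_beams}

Enlarging $M_0$ slightly, we may assume that
\[
M\subset\Omega_0:=(-R,R)\times M_0^{\rm int}
\]
for some $R>0$. Embed $(M_0,g_0)$ in a closed connected manifold $(N,g_0)$ of the same dimension, and extend $c$ to a positive smooth function on $\R\times N$. This extends $g$ as well. We write $x=(x_1,x')\in\R\times N$.

The constructions in this section are the leading order versions of those in \cite{DKLS}, \cite{DKSU}. We give the proofs in full.

\begin{prop}\label{prop_beam}
Let $U\subset M_0^{\rm int}$ be open and nonempty. There are a compact set $\Gamma\subset N$ of measure zero and functions $v_s\in C^\infty(M_0)$, $s\ge1$, such that, as $s\to\infty$,
\begin{itemize}
\item[(i)] $\|v_s\|_{L^2(M_0)}=\Oh(1)$ and $\|(\Delta_{g_0}+s^2)v_s\|_{L^2(M_0)}=\Oh(s^{1/2})$,
\item[(ii)] $v_s\to0$ uniformly on compact subsets of $M_0\setminus\Gamma$,
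\item[(iii)] $\liminf\|v_s\|_{L^2(U)}>0$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem_geod}, there is a unit speed geodesic $\gamma:[0,T]\to N$, with endpoints outside $M_0$, which passes exactly once through some point $\gamma(t_0)\in U$. The set $\Gamma=\gamma([0,T])$ has measure zero, since $\dim N\ge2$. Choose a parallel orthonormal frame $E_1,\dots,E_{n-2}$ of $\dot\gamma^\perp$ and set
\[
\Phi(t,y)=\exp_{\gamma(t)}\Big(\sum_j y_jE_j(t)\Big),\qquad (t,y)\in Z=[0,T]\times\{|y|\le\delta\}.
\]
Fix $\delta>0$ so small that $\Phi$ is a local diffeomorphism which maps the ends $t=0,T$ into $N\setminus M_0$. We may also assume that each point $\Phi(t,y)$ with $|t-t_0|<\delta$ lies in $U$ and has no other preimage in $Z$. Indeed, $\Phi$ is injective near $(t_0,0)$, and $\gamma(t)$ stays away from $\gamma(t_0)$ when $t$ stays away from $t_0$.

Equip $Z$ with the metric $\Phi^*g_0$. In the Fermi coordinates $(t,y)$ it is Euclidean up to $\Oh(|y|^2)$. In particular, $|dt|^2=1+K(t)y\cdot y+\Oh(|y|^3)$ with $K$ smooth, real, and symmetric. Let the matrix $Y$ solve
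\[
\ddot Y+KY=0,\qquad Y(0)=I,\quad \dot Y(0)=iI.
\]
Differentiation shows that $Y^*\dot Y-\dot Y^*Y=2iI$ and $Y^{\top}\dot Y-\dot Y^{\top}Y=0$ for all $t$. By the first identity $Y$ is invertible, and $H=\dot YY^{-1}$ then satisfies
\[
H=H^{\top},\qquad \operatorname{Im}H=(YY^*)^{-1}>0,\qquad \dot H+H^2+K=0.
\]
Take $\chi\in C_0^\infty(\{|y|<\delta\})$ equal to $1$ near $0$, and put
\[
\psi=t+\frac12H(t)y\cdot y,\qquad a=\chi(y)\exp\Big(-\frac12\int_0^t\tr H\Big),\qquad b_s=s^{\frac{n-2}{4}}e^{is\psi}a.
\]
These choices give
\begin{align*}
\langle d\psi,d\psi\rangle-1&=(\dot H+H^2+K)y\cdot y+\Oh(|y|^3)=\Oh(|y|^3),\\
2\langle d\psi,da\rangle+a\Delta\psi&=2\p_ta+a\tr H+\Oh(|y|)=\Oh(|y|).
\end{align*}
Since $\kappa|y|^2\le\operatorname{Im}\psi\le\kappa^{-1}|y|^2$ for some $\kappa>0$, it follows that
\[
|(\Delta+s^2)b_s|\le Cs^{\frac{n-2}{4}}\big(s^2|y|^3+s|y|+1\big)e^{-\kappa s|y|^2}.
\]
Rescaling $y$ by $s^{1/2}$, we obtain $\|(\Delta+s^2)b_s\|_{L^2(Z)}=\Oh(s^{1/2})$ and $\|b_s\|_{L^2(Z)}=\Oh(1)$. As $a(t,0)\neq0$, the same rescaling bounds the $L^2$ norm of $b_s$ on $\{|t-t_0|<\delta\}$ from below by a positive constant.

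Finally, define
\[
v_s(x')=\sum_{\Phi(t,y)=x'}b_s(t,y),\qquad x'\in M_0.
\]
The number of terms is bounded, because $Z$ is compact and $\Phi$ is locally injective. The preimages of $x'\in M_0$ in the support of $b_s$ are interior points of $Z$. Hence $v_s$ is locally a finite sum of compositions of $b_s$ with isometries. So $v_s$ is smooth, and the summation commutes with the Laplacian and is bounded on $L^2$. This proves (i). Every preimage of $x'$ satisfies $|y|\ge\operatorname{dist}(x',\Gamma)$, which gives (ii). On $\{|t-t_0|<\delta\}$ we have $v_s\circ\Phi=b_s$, which gives (iii).
\end{proof}

\begin{prop}\label{prop_harmonic}
Let $v_s$ be as in Proposition \ref{prop_beam}. For large $s$ there are $u_s^+,u_s^-\in\Harm$ such that
\[
\big\|u_s^+u_s^--c^{1-\frac n2}|v_s|^2\big\|_{L^1(M)}=\Oh(s^{-1/2}).
\]
\end{prop}

\begin{proof}
Let $\tilde g=e\oplus g_0$. The conformal transformation law for the Laplacian reads $c^{\frac{n+2}{4}}\circ\Delta_g\circ c^{-\frac{n-2}{4}}=\Delta_{\tilde g}+q_c$, with $q_c$ smooth and real. For $\sigma\in\R$ set
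\[
P_\sigma=e^{-\sigma x_1}(\Delta_{\tilde g}+q_c)e^{\sigma x_1}=(\Delta_{\tilde g}+\sigma^2)+2\sigma\p_{x_1}+q_c.
\]
We take norms in $L^2(\Omega_0,dV_{\tilde g})$. The first term of $P_\sigma$ is symmetric, the second is skew-symmetric, and the two commute. Together with Poincar\'e's inequality in $x_1$, this gives
\[
\|(P_\sigma-q_c)w\|\ge2|\sigma|\,\|\p_{x_1}w\|\ge R^{-1}|\sigma|\,\|w\|,\qquad w\in C_0^\infty(\Omega_0).
\]
Thus $\|w\|\le2R|\sigma|^{-1}\|P_\sigma w\|$ for large $|\sigma|$. The formal adjoint of $P_\sigma$ is $P_{-\sigma}$. By the Hahn--Banach theorem, for each $h\in L^2(\Omega_0)$ the equation $P_\sigma r=h$ therefore has a distributional solution with $\|r\|\le2R|\sigma|^{-1}\|h\|$.

Since $v_s$ does not depend on $x_1$, (i) shows that $P_sv_s$ and $P_{-s}\overline{v_s}$ have norm $\Oh(s^{1/2})$. Hence there are $r_s^\pm$ with $\|r_s^\pm\|=\Oh(s^{-1/2})$ such that
\[
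u_s^+=e^{sx_1}c^{-\frac{n-2}{4}}(v_s+r_s^+),\qquad u_s^-=e^{-sx_1}c^{-\frac{n-2}{4}}(\overline{v_s}+r_s^-)
\]
are harmonic in $(\Omega_0,g)$. By interior regularity their restrictions to $M$ belong to $\Harm$. The estimate now follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Proposition \ref{prop_density}}\label{sec_density}

The next lemma says, in dual form, that harmonic functions approximate arbitrary functions on $M\cap(\R\times\Gamma)$. It is a variant of the Hartogs--Rosenthal theorem \cite{HR}, and its proof is the usual duality argument for Runge approximation, cf. \cite{Browder}.

\begin{lem}\label{lem_thin}
Let $\Gamma\subset N$ be a compact set of measure zero. Let $\ell$ be a continuous linear functional on $C^1(M)$ such that $\ell(\phi)=0$ whenever the support of $\phi$ is disjoint from $\R\times\Gamma$. If $\ell$ vanishes on $\Harm$, then it vanishes on $C^\infty(M)$.
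\end{lem}

\begin{proof}
Let $\Omega=(-R,R)\times N$. We apply $\ell$ to functions on $\Omega$ by restricting them to $M$. Fix $n<p<\infty$, and let $G:L^p(\Omega)\to W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ be the inverse of $\Delta_g$ with Dirichlet conditions. By duality there is $w\in L^{p/(p-1)}(\Omega)$ such that
\[
\ell(Gh)=\int_\Omega wh\,dV_g,\qquad h\in L^p(\Omega).
\]
If $h\in C_0^\infty(\Omega\setminus M)$, then $(Gh)|_M\in\Harm$. Therefore $w=0$ in $\Omega\setminus M$. Taking $h=\Delta_g\phi$ instead, we get
\begin{equation}\label{eq_potential}
\ell(\phi)=\int_\Omega w\,\Delta_g\phi\,dV_g,\qquad\phi\in C_0^\infty(\Omega).
\end{equation}
Hence $w$ is harmonic in $(-R,R)\times(N\setminus\Gamma)$. Each component of this open set has the form $(-R,R)\times D$, so it meets the open set $\Omega\setminus M$ near $x_1=R$. By (UC), $w$ vanishes on every component. As $\Gamma$ has measure zero, $w=0$ almost everywhere in $\Omega$. Every function in $C^\infty(M)$ extends to one in $C_0^\infty(\Omega)$, so \eqref{eq_potential} proves the lemma.
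\end{proof}

Now suppose that $q\not\equiv0$ satisfies \eqref{eq_three}. Choose a nonempty open product $J\times U\subset M^{\rm int}$ on which $|q|$ has a positive lower bound, and apply Proposition \ref{prop_beam} to $U$. By (i), the measures $c^{1-\frac n2}|v_s|^2dV_g$ on the compact space $M$ have bounded mass. Along some sequence $s\to\infty$ they converge weak-$*$ to a measure $\mu$ on $M$. By Proposition \ref{prop_harmonic}, along this sequence,
\[
\ell(\phi):=\int_Mq\phi\,d\mu=\lim\int_Mq\phi\,c^{1-\frac n2}|v_s|^2\,dV_g=\lim\int_Mq\,u_s^+u_s^-\phi\,dV_g
\]
for every $\phi\in C(M)$. By (ii), $\ell(\phi)=0$ if the support of $\phi$ is disjoint from $\R\times\Gamma$. By \eqref{eq_three}, $\ell$ vanishes on $\Harm$. Lemma \ref{lem_thin} shows that $\ell$ vanishes on $C^\infty(M)$, and by density on $C(M)$. However, (iii) and the choice of $J\times U$ give $\ell(\overline q)>0$. This contradiction proves Proposition \ref{prop_density}. \qed

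\begin{rem}
The limit is taken among measures on $M$ itself, and $\mu$ is allowed to charge $\p M$. We never extend $q$ by zero, and so its boundary values need not be determined first.
\end{rem}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Suppose that the two pairs differ. With the notation \eqref{eq_series} and $A_1^{(j)}=0$, let $m\ge2$ be the least integer for which
\[
B=A^{(1)}_{m-1}-A^{(2)}_{m-1},\qquad W=V^{(1)}_m-V^{(2)}_m
\]
do not both vanish identically. Define a continuous complex vector field $X$ and a continuous function $Q$ by
\[
X\phi=-i(m+1)\langle B,d\phi\rangle_g,\qquad Q=im\,d^*B+W.
\]
We shall show that $X=0$ and $Q=0$. This forces $B=0$ and $W=0$, a contradiction.

\subsection{The integral identity}
We first derive the identity of \cite[Section 5]{KU}, using one small parameter. Write $\|\cdot\|$ for the norm of $C^{2,\alpha}(M)$, and let $F^{(j)}$ be the nonlinearity \eqref{eq_F} of the $j$th pair. Insert \eqref{eq_series} into \eqref{eq_F} and use $d^*(B\phi)=\phi\,d^*B-\langle B,d\phi\rangle_g$. By the minimality of $m$,
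\begin{equation}\label{eq_difference}
F^{(1)}(u)-F^{(2)}(u)=\frac1{m!}(X+Q)(u^m)+\Oh_{C^\alpha}(\|u\|^{m+1}),\qquad\|u\|\le1.
\end{equation}
The terms quadratic in $A$ belong to the error, since their difference is $\langle A^{(1)}-A^{(2)},A^{(1)}+A^{(2)}\rangle_g\,u$, which has order at least $m+2$ in $u$.

Let $h\in\Harm$. For small $\e>0$, let $u^{(j)}$ be the small solution of \eqref{eq_Dir} for the $j$th pair, with $f=\e h|_{\p M}$. By Proposition \ref{prop_wp}, $\|u^{(j)}-\e h\|=\Oh(\e^2)$. By hypothesis, $w=u^{(1)}-u^{(2)}$ satisfies $w=\p_\nu w=0$ on $\p M$. From \eqref{eq_difference} and \eqref{eq_Lip} we get
\begin{align*}
\Delta_gw&=\big(F^{(1)}(u^{(1)})-F^{(2)}(u^{(1)})\big)+\big(F^{(2)}(u^{(1)})-F^{(2)}(u^{(2)})\big)\\
&=\frac{\e^m}{m!}(X+Q)(h^m)+\Oh_{C^\alpha}\big(\e^{m+1}+\e\|w\|\big).
\end{align*}
By (E), $\|w\|\le C(\e^m+\e\|w\|)$. So $\|w\|=\Oh(\e^m)$, and the error above is $\Oh(\e^{m+1})$. Green's formula gives $\int_Mv\,\Delta_gw\,dV_g=0$ for $v\in\Harm$. Dividing by $\e^m$ and letting $\e\to0$, we find that
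\begin{equation}\label{eq_identity}
\int_Mv\,(X+Q)(h^m)\,dV_g=0,\qquad h,v\in\Harm.
\end{equation}

\subsection{Recovering the potentials}
If $m=2$, then $X=0$ by ($A$). Polarizing \eqref{eq_identity} in $h$ and applying Proposition \ref{prop_density}, we get $Q=0$.

Let $m\ge3$ and $u_1,\dots,u_4\in\Harm$. In \eqref{eq_identity} take $v=u_4$ and $h=1+z_1u_1+z_2u_2+z_3u_3$, with $z_j\in\C$. The coefficient of $z_1z_2z_3$ in $h^m$ is $m(m-1)(m-2)u_1u_2u_3$, and therefore
\[
\int_Mu_4\,(X+Q)(u_1u_2u_3)\,dV_g=0.
\]
By the Leibniz rule this says that $I_1+I_2+I_3=0$, where
\[
I_j=\int_M\Big(Xu_j+\frac13Qu_j\Big)\prod_{k\neq j}u_k\,dV_g,\qquad j=1,\dots,4.
\]
We now permute the four functions, a device used in \cite[Appendix C]{KU} for boundary determination. It shows that any three of the $I_j$ sum to zero. Hence the $I_j$ are all equal, and so they all vanish.

Fix $u_1=u$ and let the other three functions vary, cf. \cite[Section 1.2]{Lin} for this way of using a density result. Since $I_1=0$, Proposition \ref{prop_density} yields
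\[
Xu+\frac13Qu=0\quad\text{in }M,\qquad u\in\Harm.
\]
The choice $u=1$ gives $Q=0$. Thus, for each $x=(x_1,x')\in M$, the functional $\ell(\phi)=(X\phi)(x)$ on $C^1(M)$ vanishes on $\Harm$. By Lemma \ref{lem_thin} with $\Gamma=\{x'\}$, it vanishes on $C^\infty(M)$. Hence $X=0$, and Theorem \ref{thm_main} is proved. \qed

\begin{appendix}

\section{The Dirichlet problem with small data}\label{app_wp}

The following result is standard, cf. \cite{LLLS}, \cite{KU}. As above, $\|\cdot\|$ is the norm of $C^{2,\alpha}(M)$.

\begin{prop}\label{prop_wp}
Assume $(A)$ and $(V)$. Then
\begin{equation}\label{eq_Lip}
\|F(u)-F(\tilde u)\|_{C^\alpha(M)}\le C(\|u\|+\|\tilde u\|)\|u-\tilde u\|,\qquad\|u\|,\|\tilde u\|\le1.
\end{equation}
Moreover, there is $\rho>0$ such that, whenever the harmonic extension $h$ of $f$ satisfies $\|h\|\le\rho/2$, the problem \eqref{eq_Dir} has exactly one solution with $\|u\|\le\rho$. This solution satisfies $\|u-h\|\le C\|h\|^2$.
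\end{prop}

\begin{proof}
By Cauchy's estimates, the series \eqref{eq_series} converge absolutely for every $z$, in $C^{1,\alpha}$ and $C^\alpha$ respectively. Multiplication is continuous in these spaces. Hence $F(u)=\sum_{k\ge2}F_k(u,\dots,u)$, where $F_k$ is a bounded $k$-linear map from $C^{2,\alpha}(M)$ to $C^\alpha(M)$, and $\sum_k\|F_k\|r^k<\infty$ for all $r>0$. This gives \eqref{eq_Lip}, and it also justifies the error bound in \eqref{eq_difference}.

Let $G_M$ be the inverse of $\Delta_g$ on $M$ with Dirichlet conditions. The problem \eqref{eq_Dir} is equivalent to $u=h+G_MF(u)$. For small $\rho$, (E) and \eqref{eq_Lip} show that $G_MF$ has Lipschitz constant at most $1/2$ on the ball $\|u\|\le\rho$. Since $F(0)=0$, the contraction principle gives a unique solution in this ball, and $\|u\|\le2\|h\|$. Finally, $\|u-h\|=\|G_MF(u)\|\le C\|h\|^2$.
\end{proof}

\section{A fact about geodesics}\label{app_geod}

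The next lemma is a simple substitute for \cite[Lemma 3.1]{Salo} and \cite[Lemma 7.2]{KS}, on which it is modeled. We keep the notation of Section \ref{sec_beams}.

\begin{lem}\label{lem_geod}
Let $U\subset M_0^{\rm int}$ be open and nonempty. There are a unit speed geodesic $\gamma:[0,T]\to N$ with $\gamma(0),\gamma(T)\notin M_0$, and a time $t_0$, such that $\gamma(t_0)\in U$ and $\gamma(t)\neq\gamma(t_0)$ for $t\ne t_0$.
\end{lem}

\begin{proof}
Since $N$ is closed and connected, some geodesic joins the nonempty open set $N\setminus M_0$ to $U$. Let $\tau>0$ be its length. The unit vectors based in $N\setminus M_0$ whose geodesics lie in $U$ at time $\tau$ form a nonempty open subset of the unit sphere bundle $SN$. The geodesic flow preserves the finite Liouville measure, so by Poincar\'e's recurrence theorem some vector returns to this subset at a time $T>\tau$. Its geodesic satisfies
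\[
\gamma(0),\gamma(T)\notin M_0,\qquad\gamma(\tau)\in U,\qquad0<\tau<T.
\]
If $\gamma$ is periodic, we reduce $\tau$ modulo the least period and take $T$ slightly smaller than that period, which preserves these properties. In all cases, $t\mapsto\dot\gamma(t)\in SN$ is then injective on $[0,T]$.

Suppose that $\gamma(t)=\gamma(t')$ with $t\neq t'$ in $[0,T]$. We cannot have $\dot\gamma(t')=-\dot\gamma(t)$, since then $\gamma(t+r)=\gamma(t'-r)$ for all $r$, and $\dot\gamma$ would vanish at $(t+t')/2$. The two velocities are therefore linearly independent, so $(t,t')$ is isolated among such pairs. Moreover, $|t-t'|$ is at least the injectivity radius of $N$, so these pairs form a compact set. Hence there are finitely many of them. Any $t_0$ near $\tau$ which occurs in none of them has the required properties.
\end{proof}

\end{appendix}

\end{document}
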